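# Depletion of the second electron subband of a self-consistent heterostructure in magnetic fields parallel to the interface

Claude

*Autonomous unpublished manuscript*

PACS numbers: 73.40L, 73.40

**Abstract.** The coupled Poisson and Schrödinger equations of an electron layer in a parallel magnetic field are studied analytically in the Hartree approximation. An explicit field $B_*$ is found which depends only on the electron density, the depletion charge and the effective Bohr radius. At every density, the second subband is proved to be empty above $2B_*$ for any barrier and donor profile, and above $B_*$ for an impenetrable interface. The latter bound is optimal. In the high-density limit the depletion fields of all subbands are obtained exactly, together with a criterion for the Fermi line to be pear-like rather than egg-like.

---

Jungwirth and Smrčka [1] calculated the subbands of a GaAs/AlGaAs heterojunction self-consistently in a parallel magnetic field. For the sample they chose, the second subband empties at 12 T and the Fermi line of the first one becomes pear-like. Magnetic depletion had been observed earlier in InAs [2]. Further self-consistent calculations [3, 4] and measurements of Fermi lines [5] are available, but each of them concerns particular structures.

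The closest analytical work known to us is that of Sammon, Fu and Shklovskii [6]. They found that an accumulation layer of sheet density $N$ reaches the lowest Landau level at $B\propto N^{4/5}$, and that its potential is then quartic in the depth. Two simplifications are made there: i) the gas, taken to be spin-polarized, is described by Thomas–Fermi theory, which requires a high density; ii) the critical field is estimated by equating the widths of two limiting profiles. Magnetic Thomas–Fermi theory is known to be asymptotically exact for heavy atoms [7]. An asymptotic theory, however, gives no control at finite density, where the layer is only a few magnetic lengths thick.

We show here that the Thomas–Fermi power law is a rigorous upper bound on the depletion field of the quantum problem at *all* densities. For an impenetrable interface the bound holds with the best possible constant. The argument combines a force balance, in the spirit of Budd and Vannimenus [8], with estimates based on the node of the second-subband wave function.

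As in [1], we take a spin-degenerate parabolic band at zero temperature and ${\bf B}=(0,B,0)$. Lengths are measured in $l=(\hbar/|e|B)^{1/2}$ and energies in $\hbar\omega=\hbar|e|B/m$. We put $\lambda=l/a_B$, where $a_B$ is the effective Bohr radius. The wave vector $k_x$ then coincides with the centre $s$ of the magnetic potential, and

$$
\Big[-\tfrac12\partial_z^2+\tfrac12(z-s)^2+V(z)\Big]\varphi_{i,s}=E_i(s)\,\varphi_{i,s},\qquad i=0,1,\dots \tag{1}
$$

The electrons move in $z>z_w$, with a hard wall at $z_w$ unless $z_w=-\infty$. The potential energy $V$ is piecewise $C^1$, with bounded derivative and finitely many jumps. For a Fermi energy $\mu$, subband $i$ fills the region $|k_y|<g_i(s)$, and the electron density is

$$
n(z)=\frac1{\pi^2}\sum_i\int g_i(s)\,\varphi_{i,s}^2(z)\,ds,\qquad g_i=\sqrt{2(\mu-E_i)_+}. \tag{2}
$$

Here $x_+=\max(x,0)$. Let $N=\int n\,dz$ be the sheet density at the field considered, with $0<N<\infty$, and let $N_{dep}$ be the sheet density of ionized acceptors. The electric field vanishes deep in the bulk, so the Poisson equation implies

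$$
dV\le f(z)\,dz,\qquad f(z)=4\pi\lambda\Big[N_{dep}+\int_z^\infty n\Big]\le F\equiv4\pi\lambda(N+N_{dep}). \tag{3}
$$

The band offset is a downward jump and the donors only reduce the slope. Hence (3) holds in the model of [1] for any offset, spacer and doping. By an *impenetrable interface* we mean the case in which $z_w=0$ and $V$ is non-decreasing.

In ordinary units, define

$$
B_*=\frac{\hbar}{|e|}\left[\frac{3\pi^3N(N+2N_{dep})}{\sqrt2\,a_B}\right]^{2/5}. \tag{4}
$$

Our first two results hold for every solution of (1)–(3).

**A.** *If $B\ge2B_*$, only the lowest subband is occupied.*

**B.** *For an impenetrable interface, only the lowest subband is occupied if $B\ge B_*$.*

The other two concern the standard inversion layer, $V=V_b\Theta(-z)+V_H$ with $V_H'=f$ and $z_w=-w$. The offset $V_b\ge0$ is arbitrary, and $w=0$ gives an impenetrable interface. We let $Na_B^2\to\infty$, keeping $w/l$ bounded and keeping $\beta=B/B_*$ and $\eta=N_{dep}/(N+N_{dep})$ fixed.

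**C.** *In this limit, subband $i\ge1$ is occupied for $\beta<\beta_i$ and empty for $\beta>\beta_i$, where*

$$
\beta_i=\Big(\sum_{j=1}^i j^{3/2}\Big)^{-2/5}=1,\ 0.585,\ 0.415,\dots \tag{5}
$$

*In particular, the constant in B cannot be lowered.*

**D.** *For $\beta>1$, the half-width $g_0$ of the Fermi sea, as a function of $\xi=Fk_x$, tends to zero for $\xi<0$. For $\xi>0$ it tends to the solution $k(\xi)$ of*

$$
kk'=-\big[\eta^2+(1-\eta^2)(k/k_0)^3\big]^{1/2},\qquad k(0)=k_0=\sqrt2\,\beta^{-5/6}, \tag{6}
$$

*continued by zero after it vanishes. The limiting Fermi sea is non-convex (pear-like) if and only if $N>(\sqrt3-1)N_{dep}$.*

We begin the derivation with the centre of mass of a state. Differentiating (1) with respect to $s$ gives $E_i'=s-\langle z\rangle$. Multiplying (1) by $\varphi'$ and integrating gives a second expression for the same quantity. With (3),

$$
E_i'(s)=s-\langle z\rangle_{i,s}=\int\varphi_{i,s}^2\,dV-\tfrac12\varphi_{i,s}'(z_w)^2\le\langle f\rangle_{i,s}. \tag{7}
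$$

We shall often use a classical comparison of Sturm type. Let $\varphi_1,\varphi_2>0$ be ground states, with energies $\epsilon_1,\epsilon_2$, of potentials $U_1,U_2$ on one interval, and let $U_2-U_1$ be non-increasing. The Wronskian $W=\varphi_2'\varphi_1-\varphi_1'\varphi_2$ vanishes at both ends. Its derivative $2(U_2-U_1-\epsilon_2+\epsilon_1)\varphi_1\varphi_2$ can change sign only from plus to minus. Thus $W\ge0$ and $\varphi_2/\varphi_1$ is non-decreasing, so every non-decreasing function has at least as large a mean in state 2. The same holds if the left wall of problem 2 lies further to the right, since $W>0$ at that wall.

Our reference problem is (1) with $V=0$ and $z_w=0$. Denote its ground energy by $\Lambda(s)$ and its centre of mass by $M(s)$. By (7), $-\Lambda'=M-s>0$. The comparison shows that $M$ is non-decreasing and that $M-s$ is non-increasing. Hence

$$
0\le\Lambda''\le1,\qquad \Lambda(0)=\tfrac32,\qquad\Lambda(\infty)=\tfrac12,\qquad M(0)=2/\sqrt\pi. \tag{8}
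$$

The function $G(F)=\Lambda(-F)-F^2/2$ is concave, with $G'(F)=M(-F)$. It is known exactly at the largest zero $x_j$ of each Hermite polynomial $H_j$, where $\Lambda(-x_j)=j+\frac12$:

| $j$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $x_j^2$ | $1/2$ | $3/2$ | $(3+\sqrt6)/2$ | $(5+\sqrt{10})/2$ |
| $x_j$ | 0.70711 | 1.22474 | 1.65068 | 2.02018 |
| $G(x_j)$ | 2.25 | 2.75 | 3.13763 | 3.45943 |

The slopes of the chords give

$$
M(-x_2)>0.965,\qquad M(-x_4)>0.870. \tag{9}
$$

The substitution $z=F^{-1/3}x$ turns the potential $Fz+z^2/2$ into a multiple of $x+F^{-4/3}x^2/2$. By the comparison, $F^{1/3}M(-F)$ is non-decreasing in $F$, and therefore so is $FM(-F)^2$.

Self-consistency enters through the electrostatic pressure

$$
P\equiv\sum_i\int g_i\langle f\rangle_{i,s}\,ds=\pi^2\!\int nf\,dz=2\pi^3\lambda N(N+2N_{dep})=P_*\Big(\frac{B_*}{B}\Big)^{5/2}, \tag{10}
$$

where $P_*=2\sqrt2/3=0.9428\ldots$ To prove A and B we must show that an occupied second subband forces $P>1/6$ and $P>P_*$, respectively.

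By (7), $g_i\langle f\rangle\ge-(g_i^3)'/3$. Since $g_i$ is integrable and $f\ge0$, for every $s_*$ we have

$$
\int_{s_*}^\infty g_i\langle f\rangle_{i,s}\,ds\ge\tfrac13g_i(s_*)^3. \tag{11}
$$

Summing over $i$ already restricts the largest Fermi wave vectors $k_{y,i}$ along the field. In ordinary units, $\sum_ik_{y,i}^3\le6\pi^3N(N+2N_{dep})\,l^2/a_B$.

We also need the contribution of the states with $s<s_*$. Let $P_0$ be the term $i=0$ of (10), and let $\theta$ be the fraction of $\int g_0\,ds$ coming from $s<s_*$. Because $f$ is non-increasing, the comparison shows that $\langle f\rangle_{0,s}$ is non-increasing in $s$. These states therefore contribute at least $\theta P_0$, and

$$
P\ge(P-P_0)+\theta P_0+\tfrac13g_0(s_*)^3\ge\theta P+\tfrac13g_0(s_*)^3 .
$$

Put $\alpha=F/2$. Equation (10) gives $P\ge\alpha\pi^2N\ge\alpha\int g_0\,ds$, whence

$$
P\ge\alpha\int_{-\infty}^{s_*}g_0\,ds+\tfrac13g_0(s_*)^3. \tag{12}
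$$

This holds however many subbands are occupied.

Suppose that the Fermi sea of the lowest subband contains a disc of radius $r$ centred at $(s_c,0)$. Taking $s_*=\infty$ and $s_*=s_c$ in (12), we obtain

$$
P\ge\tfrac\pi2\alpha r^2,\qquad P\ge\tfrac13r^3+\tfrac\pi4\alpha r^2. \tag{13}
$$

If $r\ge1\ge\alpha$, the choice $s_*=s_c+\alpha$ adds $\int_0^\alpha(\alpha-t)\sqrt{r^2-t^2}\,dt$ to the second bound. The root is then at least $1-t^2$, so

$$
P\ge\tfrac13r^3+\tfrac\pi4\alpha r^2+\tfrac12\alpha^2-\tfrac1{12}\alpha^4. \tag{14}
$$

To find such discs, write $d(s)=\mu-E_0(s)$. The function $E_0-s^2/2$ is an infimum of linear functions of $s$, so $d''\ge-1$. Hence, if $d\ge\delta>0$ at some point, the Fermi sea contains a disc with $r^2=2\delta$.

We now turn to the depletion of the second subband and prove A. Assume that $E_1(s_1)\le\mu$, and let $z_1$ be the node of $\varphi_{1,s_1}$. Place a hard wall at $z_1$, and denote by $L(s)$ and $R(s)$ the ground energies of (1) to its left and to its right. Then

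$$
E_0(s)\le\min\{L(s),R(s)\},\qquad L(s_1)=R(s_1)=E_1(s_1)\le\mu .
$$

Put $b=s_1-z_1$ and $a=b-F$. By (3), the potential in (1) at $s=s_1$ has the form $\frac12(z-s_1+F)^2+A(z)$ with $A$ non-increasing. Replacing $A$ by $A(z_1)$ gives

$$
A(z_1)+\Lambda(-a)\le L(s_1)=R(s_1)\le A(z_1)+\Lambda(a).
$$

As $\Lambda$ is strictly decreasing, it follows that $a\le0$.

By the comparison, the centre of mass in the right-hand problem is at least $z_1+M(s-F-z_1)$. Thus $R'(s)\le F+\Lambda'(s-F-z_1)$. In the left-hand problem the centre of mass is less than $z_1$, so $L'(s)\ge s-z_1$. Integrating from $s_1$ and using (8), we find for $t\ge0$

$$
\begin{aligned}
d(s_1+t)&\ge\Lambda(a)-\Lambda(a+t)-Ft\ge rt-\tfrac12t^2,\qquad r=M(a)-b,\\
d(s_1-t)&\ge bt-\tfrac12t^2 .
\end{aligned} \tag{15}
$$

The Fermi sea therefore contains two non-overlapping discs, of radii $r_+$ and $b_+$.

First let $F\le0.48$. Since $a\le0$, we have $r=-\Lambda'(a)-F\ge1.128-F$. With this radius the second bound in (13) decreases with $F$, and at $F=0.48$ it exceeds $0.169$.

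Now let $F\ge0.48$. If $b\ge0$, then $r+b=M(a)\ge M(-F)$. If $b<0$, then $r\ge-\Lambda'(-F)-F=M(-F)$. In both cases $r_+^2+b_+^2\ge M(-F)^2/2$. Equation (12) with $s_*=\infty$, the monotonicity of $FM(-F)^2$ and (9) give

$$
P\ge\tfrac\pi8FM(-F)^2\ge\tfrac\pi8\times0.48\times0.965^2>0.175 .
$$

Thus $P>1/6$ for all $F$, which proves A.

The factor 2 can be reduced at high density without further assumptions on the structure. By convexity of $\Lambda$, the first line of (15) is at least $\frac32-\Lambda(t)-Ft$. Let $F_*$ be the value of $F$ at $B=B_*$; then $F\le F_*$ for $B\ge B_*$. If $F_*<2/\sqrt\pi$, (11) shows that the second subband is empty for

$$
B>B_*\Delta^{-3/5},\qquad\Delta=\max_{t\ge0}\big[\tfrac32-\Lambda(t)-F_*t\big]. \tag{16}
$$

Here $\Delta\to1$ as $F_*\to0$, and $F_*\propto(Na_B^2)^{-1/5}$ at fixed $\eta$.

For an impenetrable interface, where $0\le V'\le F$, two stronger estimates are available. The first is

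$$
E_1(s)\ge E_0(0)\qquad\text{for all }s. \tag{17}
$$

It says that the second subband stays empty as long as the state centred on the interface is empty. To prove it at $s=s_1$, we distinguish the two possible positions of the node.

If $s_1\le z_1$, then $R'=s-\langle z\rangle<0$ on $[s_1,z_1]$, so $E_1(s_1)\ge R(z_1)$. Translating the corresponding wave function by $-z_1$ does not raise its potential energy. Hence $R(z_1)\ge E_0(0)$.

If $s_1\ge z_1$, we have likewise $E_1(s_1)\ge L(z_1)$. Let $L_0$ be the function $L$ for $V=0$. The comparison gives $L'\ge L_0'$, and reflection gives $L_0(z_1)=L_0(0)$. Hence $L(z_1)\ge L(0)\ge E_0(0)$, and (17) follows.

Assume again that $E_1(s_1)\le\mu$. Then $d(0)\ge0$ by (17), and $E_0'(s)\le F+\Lambda'(s-F)$ by the comparison. Therefore

$$
d(s)\ge\Lambda(-F)-\Lambda(s-F)-Fs,\qquad s\ge0 .
$$

We apply $\Lambda''\le1$ in two ways. Expanding $\Lambda$ about $-F$ and taking $s=M(-F)$ gives the first bound below. Expanding about $0$ and taking $s=2/\sqrt\pi$ gives the second:

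$$
\max d\ge\tfrac12M(-F)^2,\qquad\max d\ge\delta_1(F)\equiv G(F)-\frac32+\frac2\pi-\frac{2F}{\sqrt\pi}. \tag{18}
$$

The function $\delta_1$ is concave, with $\delta_1(x_3)>0.504$ and $\delta_1(x_4)>0.411$. Only $0\le V'\le F$ was used, so $F$ may be replaced in (18) by any larger number.

The second estimate rests on a theorem of Andrews and Clutterbuck ([9], Theorem 1.3), which in one dimension reads as follows. Let $U$ and $\tilde U$ be smooth, with $\tilde U$ even, and suppose that

$$
U'(z')-U'(z)\ge2\tilde U'\big((z'-z)/2\big)
$$

for all $z<z'$ in an interval of length $D$. Then the gap between the two lowest Dirichlet levels of $U$ on that interval is at least the corresponding gap of $\tilde U$ on $(-D/2,D/2)$.

The potential in (1) obeys $U'(z')-U'(z)\ge z'-z-F$, which is this condition with $\tilde U=x^2/2-\alpha|x|$. To meet the smoothness requirement, mollify $V$ and replace $\alpha|x|$ by $\alpha'\sqrt{x^2+\epsilon^2}$, with $\alpha'>\alpha$ and $\epsilon$ small. The levels converge when the smoothing is removed and when $D\to\infty$.

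On the whole line, a Gaussian trial function places the ground level of $\tilde U$ below $\frac12-\alpha/\sqrt\pi$. The next level is the lowest odd one, $\Lambda(\alpha)-\alpha^2/2$. This expression is concave, equals $\frac32$ at $\alpha=0$, and is at least $-\frac12$ at $\alpha=\sqrt2$. It is thus at least $\frac32-\sqrt2\,\alpha$ in between, and

$$
d(s_1)\ge E_1(s_1)-E_0(s_1)\ge1-0.851\,\alpha,\qquad0\le\alpha\le\sqrt2. \tag{19}
$$

Statement B now follows by considering four ranges of $F$.

i) Let $F\le1.16$, so that $\alpha\le0.58$. By (19) there is a disc with $r^2=2-q>1$, where $q=1.702\,\alpha$. Taylor's formula gives $r^3/3\ge P_*-q/\sqrt2+q^2/(8\sqrt2)$. Then (14) yields

$$
P\ge P_*+\alpha\big(0.367-0.581\,\alpha-\alpha^3/12\big)>P_* .
$$

ii) Let $1.16\le F\le x_3$. Using (18) with $x_3$ in place of $F$, we obtain a disc with $r=1$. The right-hand side of (14) increases with $\alpha$ in this range, and at $\alpha=0.58$ it exceeds $0.947$.

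iii) Let $x_3\le F\le x_4$. Here $\delta_1$ lies above the straight line through $(x_3,0.504)$ and $(x_4,0.411)$. The product of this line with $F$ is concave and exceeds $0.617$ at both ends. The first bound in (13) gives $P\ge\frac\pi2F\delta_1>0.969$.

iv) Let $F\ge x_4$. By (9), (13) and (18), $P\ge\frac\pi4FM(-F)^2\ge\frac\pi4x_4\times0.870^2>0.98$.

In every case $P>P_*$, which proves B.

Before taking the high-density limit, we verify that the inversion layer of C and D has a solution for all $N,N_{dep},B>0$. The non-increasing functions $f$ with values in $[4\pi\lambda N_{dep},F]$ form a convex compact subset of $L^1_{loc}$. For the corresponding potentials, $E_i(s)\to\infty$ uniformly as $i+|s|\to\infty$, and the levels and densities depend continuously on $f$. There is a unique $\mu$ giving the sheet density $N$, and it also depends continuously on $f$. Thus (2) and (3) define a continuous map of this set into itself. The Schauder–Tychonoff theorem supplies a fixed point.

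Now take any sequence of solutions in the limit specified for C. Then $F\to0$, while $P$ and $\pi^2NF=2P/(1+\eta)$ are fixed. The function

$$
u_F(\xi)=\mu-\tfrac12-V_H(\xi/F),\qquad\xi\ge0,
$$

is convex, with slope between $-1$ and $0$.

We have $|V_H(z)-V_H(s)|\le\frac12F[1+(z-s)^2]$. Removing the barrier and the wall bounds the levels from below by those of a harmonic oscillator. Placing a wall at $z=0$ bounds them from above in the same way. Consequently

$$
\mu-E_i(\xi/F)=u_F(\xi)-i+o(1) \tag{20}
$$

for each $i$, uniformly for $\xi\ge\xi_0$ with any $\xi_0>0$. We also have the elementary bounds

$$
E_i(s)\ge V_H(-w)+i+\tfrac12,\qquad E_i(s)\ge V_H(-w)+\tfrac12\big[(-w-s)_+\big]^2 . \tag{21}
$$

The first of these implies $u_F(0)\ge-Fw$. Equations (11) and (20) bound $u_F(1)$, and hence $u_F(0)$, from above. A subsequence of $u_F$ therefore converges locally uniformly to a convex, non-increasing function $u$.

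Since $\mu-V_H(-w)$ is bounded, (21) shows that the number of occupied subbands and the widths $g_i$ are bounded, and that occupied states have $s\ge-\mathrm{const}$. For these states $\langle(z-s)^2\rangle$ is bounded as well, so on the scale $Fz$ each of them concentrates at $\xi=Fs$. The states with $\xi<\xi_0$ carry a fraction $O(\xi_0+F)$ of the electrons. By (2) and (20), the measure $\pi^2Fn\,dz$ thus converges on bounded intervals of $\xi=Fz$ to $p'(u(\xi))\,d\xi$, where

$$
p(u)=\tfrac13\sum_{i\ge0}\big[2(u-i)_+\big]^{3/2}.
$$

By (3), $-u_F'(\xi)$ equals $1$ minus $(1-\eta)$ times the fraction of electrons to the left of $\xi/F$. In the limit,

$$
u''=\frac{1-\eta^2}{2P}\,p'(u),\qquad u'(0)=-1. \tag{22}
$$

No charge is lost at infinity. If it were, we would have $u'(\infty)<-\eta$, and so $u(\xi_1)<-1$ for some $\xi_1$. By (20) and the monotonicity of $u_F$, no state with $Fs\ge\xi_1$ would then be occupied for small $F$, which contradicts the loss. Hence $u'(\infty)=-\eta$. Moreover $u(\infty)\le0$, because $p'(u)$ is integrable. The first integral of (22) is therefore

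$$
u'^2=\eta^2+(1-\eta^2)\,p(u)/P,\qquad p(u(0))=P. \tag{23}
$$

This determines the non-increasing function $u$ uniquely, so the whole sequence converges.

Subband $i$ is eventually occupied if $u(0)>i$, by (20), and eventually empty if $u(0)<i$, by (21). The threshold is $P=p(i)=P_*\sum_{j=1}^ij^{3/2}$. Together with (10), this proves C.

Finally, we consider the Fermi line. For $\beta>1$ we have $u(0)<1$. By (20), $g_0\to k=\sqrt{2u_+}$ for $\xi>0$, and by (21), $g_0\to0$ for $\xi<0$. Substituting $p=k^3/3$ in (23) gives (6). One more differentiation yields

$$
k''=\frac{1-\eta^2}{2k_0^3}-\frac{\eta^2}{k^3}. \tag{24}
$$

The first term comes from screening by the electrons and bends the Fermi line inwards. The second comes from the depletion charge and bends it outwards. As $k\le k_0$, the limiting Fermi sea is convex precisely when $3\eta^2\ge1$, that is, when $N\le(\sqrt3-1)N_{dep}$. This proves D.

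In the opposite case three points of the limiting line violate convexity strictly, so the pear shape is present at all sufficiently high finite densities. Its points of inflexion lie at $k=k_0[2\eta^2/(1-\eta^2)]^{1/3}$. For $\eta>0$ the tip is parabolic, as it approximately is in [1]. For $\eta=0$ it is a cusp, $k=k_0(1-\xi/2k_0^2)^2$, which corresponds to the quartic potential of [6].

We conclude that, within the Hartree model, the depletion field is bounded by the single scale (4), whatever the barrier and the doping. This scale becomes exact at high density, where the ratio $N/N_{dep}$ alone decides between the egg-like and pear-like Fermi lines. For a penetrable barrier we do not know whether the factor 2 in A can be removed at every density. The bounds also do not replace a numerical calculation at moderate density: the sample of [1] has $Na_B^2\approx1.5$ and $B_*\approx46$ T, well above its depletion field of 12 T.
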